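# Zero curvature equations at an integrable boundary: field-dependent r-matrices, a converse, and the complex sine-Gordon model

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Previously known results

Sklyanin [2] showed that the reflection equation makes the double-row transfer matrices $t(\lambda)$ Poisson commute. Avan and Doikou [3] found the boundary version of the Semenov-Tian-Shansky formula for constant boundary matrices $k^\pm$.

Avan, Caudrelier and Crampé [1, Theorems 1.1 and 2.1] proved that the flow of $t(\lambda)$ is given by zero curvature equations for both the Lax matrix and dynamical $k^\pm$. They assume an ultralocal bracket, a constant skew-symmetric $r$-matrix, and soliton-preserving $k^\pm$ that commute with the bulk. They leave the removal of these assumptions open. They single out the complex sine-Gordon model, for which "even the exact formulation of a consistent Poisson structure for $k$ matrices" is lacking.

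The closest other results are these.

- Avan and Doikou [4] treat constant non-ultralocal $r,s$ matrices with constant $k$.
- Schrader [5] obtains Lax equations and their solution by factorization on Poisson–Lie groups, with constant $r$.
- Gombor [6] treats non-ultralocal theories on the half-line whose reflection matrix does not commute with the bulk. He derives a boundary Yang–Baxter equation and the involution of the charges.
- Murinov and Zotov [7] treat a periodic chain with a dynamical $r$-matrix.
- For complex sine-Gordon, the bulk $r$-matrix is due to Maillet [8]; see also [9]. Integrable boundary Lagrangians were found in [10, 11].

### What is new

To my knowledge the following results are new.

1. **The restrictions of [1] are removed** (Theorems 1 and 3). The bulk and boundary zero curvature equations hold, with explicit time matrices, for all spectral invariants in any rank. The $r$-matrix may be field dependent and non-skew, the bracket non-ultralocal, and the reflection arbitrary. The matrices $k^\pm$ need not commute with the bulk. No regularization of brackets at the endpoints is used.
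2. **The boundary hypotheses are necessary** (Theorems 2 and 3). Under a nondegeneracy condition on the bulk and a normalization of determinants, $\{t(\lambda),t(\mu)\}=0$ forces the reflection algebra at each end separately.
3. **The hierarchy is flat** (Theorems 2 and 3). The time matrices of two flows satisfy the Zakharov–Shabat equation, including at the boundary.
4. **The complex sine-Gordon problem of [1] is solved** (Theorem 4). We construct a Poisson algebra of boundary matrices of every degree $d$, prove its Jacobi identity and its uniqueness on the given space of matrices, and find the boundary energy.

Several ideas are borrowed. Requiring generators to be differentiable at the boundary goes back to Regge and Teitelboim [13]. Describing a boundary by a space with a two-form is standard for D-branes; compare [14]. The lattice condition (10) is the Freidel–Maillet trace condition [12]. The construction in Section 5 is modelled on cross-sections of quasi-Poisson manifolds [15]. Babelon and Viallet [16] showed that involution yields *some* $r$-matrix; our converse concerns the *given* bulk $r$-matrix.

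We do not address well-posedness of the flows or completeness of the integrals.

## 2. Notation

The spectral parameter ranges over a set $\Sigma$ with a fixed-point-free involution $\lambda\mapsto\bar\lambda$. In [1], $\bar\lambda=-\lambda$. For meromorphic models, $\Sigma$ is chosen to avoid poles. Call $\lambda,\mu$ *separated* if $\mu\notin\{\lambda,\bar\lambda\}$.

Soliton non-preserving boundaries are included. Take two copies of the spectral plane exchanged by the involution, and use $-\ell^t$ on the second copy, or $(\ell^t)^{-1}$ on a lattice.

A family $F=(F(\nu))$ of $n\times n$ matrices acts on boundary matrices by
$$(F\cdot k^-)(\lambda)=F(\lambda)k^-(\lambda)-k^-(\lambda)F(\bar\lambda),\qquad (F\cdot k^+)(\lambda)=F(\bar\lambda)k^+(\lambda)-k^+(\lambda)F(\lambda).$$
A *gradient at $\lambda$* is a functional $\Xi=(\xi,\tilde\xi)$ on families:
$$\langle\Xi,F\rangle=\operatorname{tr}\xi F(\lambda)-\operatorname{tr}\tilde\xi F(\bar\lambda).$$
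Given tensors $R_{12}(\lambda,\mu)$ for separated pairs, put
$$R(\lambda,\mu)\xi=\operatorname{tr}_1\big(\xi_1R_{12}(\lambda,\mu)\big),\qquad (R\Xi)(\mu)=R(\lambda,\mu)\xi-R(\bar\lambda,\mu)\tilde\xi .$$
For a matrix $\gamma$ and $k^\pm=k^\pm(\lambda)$, define $\Xi^-_\gamma=(k^-\gamma,\gamma k^-)$ and $\Xi^+_\gamma=(\gamma k^+,k^+\gamma)$. Then
$$\operatorname{tr}\gamma\,(F\cdot k^\pm)(\lambda)=\mp\langle\Xi^\pm_\gamma,F\rangle.\tag{1}$$

The ends of the interval are $x^-=0$ and $x^+=L$. Let $T(x,\lambda)$ solve $T_x=\ell(\lambda)T$ with $T(0,\lambda)=1$. Write $T=T(L,\lambda)$ and $\bar T=T(L,\bar\lambda)$. Define
$$\tau=k^-\bar T^{-1}k^+T,\qquad H_{\lambda,m}=\tfrac1m\operatorname{tr}\tau^m,\qquad t(\lambda)=H_{\lambda,1}.$$
To $H=H_{\lambda,m}$ attach
$$\gamma^-=\bar T^{-1}k^+T\tau^{m-1},\qquad \gamma^+=T\tau^{m-1}k^-\bar T^{-1},$$
$$\Xi(x)=\big(T(x,\lambda)\,k^-\gamma^-\,T(x,\lambda)^{-1},\ T(x,\bar\lambda)\,\gamma^-k^-\,T(x,\bar\lambda)^{-1}\big).$$
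These satisfy
$$\xi_x=[\ell(\lambda),\xi],\qquad\tilde\xi_x=[\ell(\bar\lambda),\tilde\xi],\qquad\Xi(x^\pm)=\Xi^\pm_{\gamma^\pm}.\tag{2}$$
The formula $\delta T=T\int_0^L T(x)^{-1}\delta\ell\,T(x)\,dx$ gives
$$\delta H=\int_0^L\langle\Xi,\delta\ell\rangle\,dx+\operatorname{tr}\gamma^-\delta k^-+\operatorname{tr}\gamma^+\delta k^+.\tag{3}$$

The *zero curvature equations* for a vector field $X$ are
$$X\ell=\partial_xM+[M,\ell],\qquad Xk^\pm=M(x^\pm)\cdot k^\pm.\tag{4}$$
They give $XT(x)=M(x)T(x)-T(x)M(0)$. Hence the matrix $\tau(x,\mu)=T(x,\mu)\tau(\mu)T(x,\mu)^{-1}$ and the gradient $\Xi'(x)$ of $H_{\mu,m'}$ satisfy
$$X\tau(x,\mu)=[M(x,\mu),\tau(x,\mu)],\qquad X\xi'=[M(\mu),\xi'],\qquad X\tilde\xi'=[M(\bar\mu),\tilde\xi'].\tag{5}$$
In particular $XH_{\mu,m'}=0$.

## 3. Field theories

### The bulk

Fields are smooth maps $\phi:[0,L]\to W$, where $(W,\Pi)$ is a connected Poisson manifold. Let $q:W\to Q$ be a surjective submersion whose components $q^a$ Poisson commute. We take
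$$\ell(\lambda)=U(\phi,\lambda)+A_a(q,\lambda)\,q^a_x ,$$
and assume that $B^a(\lambda):=\{U(\lambda),q^a\}_W$ depends only on $q$. For sigma models, $W=T^*Q$ and $U$ is affine in the momenta. For an ultralocal Lax matrix $\ell=U(\phi)$, one may take $Q$ to be a point.

For a matrix function $\xi(x)$, let $E_i$ be the Euler–Lagrange derivative of $\operatorname{tr}\xi\ell(\lambda)$ with $\xi$ held fixed. Define a vector field by $D^\lambda_\xi\phi^j=E_i\Pi^{ij}$. The $A$-terms of $E$ are combinations of the $dq^a$, so
$$D^\lambda_\xi q^a=\operatorname{tr}\xi B^a(\lambda).\tag{6}$$
Our bulk hypothesis is the following.

**(R)** For separated $\lambda,\mu$ there is $R=R(\lambda,\mu)$, a smooth function of a finite jet of $\phi$ at $x$, such that $\xi_x=[\ell(\lambda),\xi]$ implies
$$D^\lambda_\xi\ell(\mu)=\partial_x(R\xi)+[R\xi,\ell(\mu)].$$

This holds for the general field-dependent Maillet bracket
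$$\{\ell_1(x,\lambda),\ell_2(y,\mu)\}=(\partial_y-\operatorname{ad}\ell_2)\big(R_{12}(\lambda,\mu)\delta(x-y)\big)-(\partial_x-\operatorname{ad}\ell_1)\big(R_{21}(\mu,\lambda)\delta(x-y)\big).$$
Indeed, for interior $y$, pairing with $\xi(x)$ kills the second term. The endpoints follow by continuity.

### The boundary

A *boundary* consists of a manifold $Z$, a closed two-form $\omega$, a map $\pi:Z\to Q$ with $\ker\omega\cap\ker d\pi=0$, and matrix functions $k(\lambda)$ on $Z$. We also write $q^a$ for $q^a\circ\pi$. With one boundary at each end, the phase space is
$$\mathcal P=\{(\phi,z^-,z^+):\ q(\phi(x^\pm))=\pi^\pm(z^\pm)\}.$$
Thus $k^\pm$ may depend on the boundary values of the bulk fields. Tangent spaces are complexified when necessary.

Suppose a functional has variation
$$\delta H=\int E_i\,\delta\phi^i\,dx+\vartheta^-(\delta z^-)+\vartheta^+(\delta z^+)$$
with $E$ smooth. Interior variations determine $E$. Then $\vartheta^\pm$ are determined, since $q$ is a submersion. A *Hamiltonian vector field* of $H$ is a vector field $X$ **tangent to $\mathcal P$** such that
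$$X\phi^j=E_i\Pi^{ij},\qquad\omega^\pm(\,\cdot\,,Xz^\pm)=\vartheta^\pm.\tag{7}$$
It is unique if it exists, by the kernel condition. We then write $\{H,\cdot\}=X$.

The following two local conditions replace the reflection algebra. They are imposed at each end, with $\Xi_\gamma=\Xi^\pm_\gamma$.

**(K1)** For every $\lambda$ and every constant matrix $\gamma$ there is a vector field $Y_\gamma$ on $Z$ with
$$Y_\gamma q^a=\langle\Xi_\gamma,B^a\rangle,\qquad \omega(\,\cdot\,,Y_\gamma)=\vartheta_\gamma:=\operatorname{tr}\gamma\big(dk-(A_a\cdot k)\,dq^a\big)(\lambda).$$

**(K2)** For $\mu$ separated from $\lambda$, with $R$ evaluated at the endpoint,
$$Y_\gamma k(\mu)=\big((R\Xi_\gamma)\cdot k\big)(\mu).$$

The bundle map $(d\pi,\omega)$ is injective. So a pointwise solution of (K1) is unique, smooth, and linear in $\gamma$.

If $Q$ is a point, then $Z$ is symplectic and (K1) holds automatically, with $Y_\gamma=\{\operatorname{tr}\gamma k(\lambda),\cdot\}$. At the left end, (K2) becomes
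$$\{k_1(\lambda),k_2(\mu)\}=R(\lambda,\mu)k_1k_2-k_1R(\bar\lambda,\mu)k_2-k_2R(\lambda,\bar\mu)k_1+k_1k_2R(\bar\lambda,\bar\mu).\tag{8}$$
For skew $R=r(\lambda-\mu)$ and $\bar\lambda=-\lambda$, this and its right-end analogue are exactly the reflection algebras of [1], restricted to symplectic leaves.

**Theorem 1.** *Assume (R), and (K1), (K2) at both ends. Then every $H_{\lambda,m}$ has a Hamiltonian vector field. At every $\mu$ separated from $\lambda$, it satisfies (4) with*
$$M(x,\mu)=R(\lambda,\mu;x)\,\xi(x)-R(\bar\lambda,\mu;x)\,\tilde\xi(x).$$
*In particular $\{H_{\lambda,m},H_{\mu,m'}\}=0$.*

*Proof.* Integrate (3) by parts. The boundary term is $[\langle\Xi,A_a\rangle\delta q^a]_0^L$. By (1) and (2), it combines with the last two terms of (3) to give $\vartheta^\pm=\vartheta_{\gamma^\pm}$.

The bulk part of (7) is
$$X\phi=(D^\lambda_\xi-D^{\bar\lambda}_{\tilde\xi})\phi.$$
By (6) and (2), it moves $q^a(\phi(x^\pm))$ with velocity $\langle\Xi^\pm_{\gamma^\pm},B^a\rangle$.

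Therefore tangency to $\mathcal P$ and the boundary part of (7) say *exactly* that $Xz^\pm$ solves (K1) for $\gamma=\gamma^\pm$. So $X$ exists. The first equation of (4) follows from (R) and (2). The second follows from (K2) and (2). ∎

For $m=1$ and the data of [1], this $M$ is the matrix $\mathbb M$ of [1].

### The converse and flatness

Call a traceless $\ell$ *ample* if the following holds. Fix any field, any open interval $I\subset(0,L)$, and any distinct $\nu_1,\dots,\nu_s\in\Sigma$. As the field is modified on compact subsets of $I$, the tuples $(T(L,\nu_i))_i$ fill a Zariski dense subset of $SL_n^s$. Section 5 verifies this for complex sine-Gordon.

**Theorem 2.** *Assume (R). Suppose that $\ell$ and $R\xi$ are traceless, that $\ell$ is ample, and that each $\det k^\pm(\lambda)$ is a nonzero constant on $Z^\pm$. The following are equivalent.*

1. *(K1) and (K2) hold at both ends.*
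2. *Each $t(\lambda)$ has a Hamiltonian vector field satisfying (4), for some $M$, at all $\mu$ separated from $\lambda$.*
3. *Each $t(\lambda)$ has a Hamiltonian vector field, and $\{t(\lambda),t(\mu)\}=0$ for separated $\lambda,\mu$.*

*Suppose these hold and $W$ is symplectic. For pairwise separated $\lambda,\lambda',\mu$, let $X,M$ and $X',M'$ be given by Theorem 1 for $H_{\lambda,m}$ and $H_{\lambda',m'}$. Then $[X,X']=0$, and on all of $[0,L]$*
$$XM'(\mu)-X'M(\mu)=[M(\mu),M'(\mu)].\tag{9}$$

No Yang–Baxter equation is assumed.

*Proof.* Theorem 1 gives 1⇒2, and (5) gives 2⇒3. Assume 3. We repeatedly use that each coset of $SL_n$ in $GL_n$ spans $\mathfrak{gl}_n$.

*Proof of (K1).* Fix $z^\pm$. The matrices $\gamma$ for which (K1) is solvable at $z^-$ form a linear subspace. By the proof of Theorem 1, it contains $\gamma^-=\bar T^{-1}k^+T$ for every field. By ampleness these matrices are dense in a coset of $SL_n$. So the subspace is $\mathfrak{gl}_n$. The right end is identical.

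*Proof of (K2).* Fix $z^\pm$ and the field near both ends. Let $\Delta^\pm(\gamma)$ be the left side of (K2) minus the right side. It is linear in $\gamma$ and unaffected by interior changes of the field.

The Hamiltonian vector field of $t(\lambda)$ satisfies (4) with $M=R\Xi$, except for an extra term $\Delta^\pm(\gamma^\pm)$ in $Xk^\pm(\mu)$. Let primes denote objects at $\mu$. By (3) and (5),
$$0=\{t(\lambda),t(\mu)\}=\operatorname{tr}\gamma'^-\Delta^-(\gamma^-)+\operatorname{tr}\gamma'^+\Delta^+(\gamma^+).$$
Define bilinear forms on $\mathfrak{gl}_n$ by
$$\Gamma^-(k^-\gamma,k'^-\gamma')=\operatorname{tr}\gamma'\Delta^-(\gamma),\qquad \Gamma^+(\gamma k^+,\gamma'k'^+)=\operatorname{tr}\gamma'\Delta^+(\gamma).$$
The identity becomes
$$\Gamma^-(\tau,\tau')+\Gamma^+(T\tau T^{-1},T'\tau'T'^{-1})=0.$$
By ampleness it holds for all $(T,\bar T,T',\bar T')\in SL_n^4$. For fixed $T,T'$, the matrices $\tau,\tau'$ range independently over cosets of $SL_n$. So it holds for all $\tau,\tau'\in\mathfrak{gl}_n$ and all $T,T'\in SL_n$.

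Hence $\Gamma^+$ is conjugation invariant in each argument separately. It follows that $\Gamma^\pm(y,y')=\pm c\operatorname{tr}y\operatorname{tr}y'$ for some number $c$. Since $R\Xi_\gamma$ is traceless,
$$\Gamma^-(k^-\gamma,1)=\operatorname{tr}\big(k^-(\mu)^{-1}\Delta^-(\gamma)\big)=Y_\gamma\log\det k^-(\mu)=0.$$
Thus $c=0$ and $\Delta^\pm=0$.

*Commutativity.* The form $\Omega=\int\omega_W\,dx+\omega^-+\omega^+$ on $\mathcal P$ is closed. It is also weakly nondegenerate. A vector in its kernel has $\delta\phi=0$ in the interior, hence everywhere, and then $\delta z^\pm\in\ker\omega^\pm\cap\ker d\pi^\pm=0$.

Equation (7) says $\Omega(\cdot,X)=\delta H$. Cartan's formula gives $\Omega(\cdot,[X,X'])=\delta(XH_{\lambda',m'})=0$. So $[X,X']=0$.

*Flatness.* Let $F=XM'-X'M-[M,M']$, evaluated at $(x,\mu)$. By (5),
$$0=[X,X']\,\tau(x,\mu)=[F,\tau(x,\mu)].$$
Compute $X\Xi'$ and $X'\Xi$ by (5), and eliminate the $x$-derivatives of the gradients by (2). This expresses $F$ bilinearly in $\Xi(x)$ and $\Xi'(x)$, with coefficients depending only on a finite jet of $\phi$ at $x$.

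Fix $x<L$ and vary the field inside $(x,L)$. Then $F$ is a regular function of the four monodromies at $\lambda,\bar\lambda,\lambda',\bar\lambda'$. By ampleness, the identity $[F,\tau(x,\mu)]=0$ persists when the monodromies at $\mu,\bar\mu$ vary independently of these four.

So $F$ commutes with a coset of $SL_n$ and is scalar. It is traceless, hence zero. The case $x=L$ follows by continuity. ∎

## 4. Lattices

Let invertible matrices $\ell_1,\dots,\ell_N$ and matrices $k^\pm$ be functions on an arbitrary Poisson manifold. Use Section 2 with $T(j)=\ell_{j-1}\cdots\ell_1$ at the nodes $j=1,\dots,N+1$. This defines gradients $\Xi_j$. The integral in (3) becomes $\sum_{j=1}^N\langle\Xi_j,\ell_j^{-1}\delta\ell_j\rangle$.

Regard $k^-$ as site $0$ and $k^+$ as site $N+1$. Give each linear function $f$ of one site an upper and a lower gradient:

| $f$ | $f^\uparrow$ | $f^\downarrow$ |
|---|---|---|
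| $\operatorname{tr}\gamma\ell_j(\lambda)$ | $(\ell_j\gamma,0)$ | $(\gamma\ell_j,0)$ |
| $\operatorname{tr}\gamma k^-(\lambda)$ | $\Xi^-_\gamma$ | $0$ |
| $\operatorname{tr}\gamma k^+(\lambda)$ | $0$ | $\Xi^+_\gamma$ |

For $f$ at site $j$ and $f'$ at site $j'$, with separated spectral values, assume
$$\{f,f'\}=\begin{cases}\langle f'^\uparrow,\mathsf a_{j+1}f^\uparrow\rangle-\langle f'^\downarrow,\mathsf d_jf^\downarrow\rangle,&j'=j,\\ \langle f'^\uparrow,\mathsf b_jf^\downarrow\rangle,&j'=j-1,\\ -\langle f'^\downarrow,\mathsf c_{j+1}f^\uparrow\rangle,&j'=j+1,\\ 0,&\text{otherwise.}\end{cases}$$
The tensors $\mathsf a_j,\mathsf b_j,\mathsf c_j,\mathsf d_j$ may depend arbitrarily on the spectral values and on the point of phase space. We require only
$$\mathsf a_j+\mathsf b_j=\mathsf c_j+\mathsf d_j=:R_j,\qquad 1\le j\le N+1.\tag{10}$$
In the bulk these are the Freidel–Maillet relations with field-dependent coefficients. The algebra of [1] is the case $\mathsf a=\mathsf d=r$, $\mathsf b=\mathsf c=0$.

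**Theorem 3.**

**(a)** *Under these assumptions, $X=\{H_{\lambda,m},\cdot\}$ and $M_j=R_j\Xi_j$ satisfy*
$$X\ell_j=M_{j+1}\ell_j-\ell_jM_j,\qquad Xk^-=M_1\cdot k^-,\qquad Xk^+=M_{N+1}\cdot k^+$$
*at every $\mu$ separated from $\lambda$. Hence $\{H_{\lambda,m},H_{\mu,m'}\}=0$.*

**(b)** *If $R_j=R$ is constant and $\mathcal Y:=[R_{12},R_{23}]+[R_{13},R_{21}]+[R_{13},R_{23}]=0$, then (9) holds at every node. In particular it holds under the hypotheses of [1].*

**(c)** *Conversely, let the phase space be a product of a bulk and two boundary Poisson manifolds, with arbitrary brackets for $k^\pm$. Suppose that:*

- *the $\ell_j\in SL_n$ obey the ultralocal relation with a constant $r$ valued in $\mathfrak{sl}_n\otimes\mathfrak{sl}_n$;*
- *the $\det k^\pm$ are nonzero constants;*
- *the monodromies at $\lambda,\bar\lambda,\mu,\bar\mu$ are Zariski dense in $SL_n^4$.*

*Then $\{t(\lambda),t(\mu)\}=0$ implies both reflection algebra relations at $(\lambda,\mu)$.*

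*Proof.* (a) At a given point, $dH=\sum_{j=0}^{N+1}df_j$, where $f_j$ is linear in site $j$ and $f_{j-1}^\uparrow=f_j^\downarrow=\Xi_j$. For $f'$ at site $j$, summing the three contributions gives
$$\{H,f'\}=\langle f'^\uparrow,(\mathsf a_{j+1}+\mathsf b_{j+1})\Xi_{j+1}\rangle-\langle f'^\downarrow,(\mathsf c_j+\mathsf d_j)\Xi_j\rangle=\langle f'^\uparrow,M_{j+1}\rangle-\langle f'^\downarrow,M_j\rangle.$$
By the table and (1), these are the stated equations.

(b) By (5), the parts of $XM'$, $X'M$ and $[M,M']$ that are bilinear in $\xi,\xi'$ are $\operatorname{tr}_{12}\xi_1\xi'_2(\cdot)$ applied to
$$[R_{23},R_{12}],\qquad [R_{13},R_{21}],\qquad [R_{13},R_{23}],$$
respectively. They contribute $-\operatorname{tr}_{12}\xi_1\xi_2'\mathcal Y=0$ to $XM'-X'M-[M,M']$. The terms involving $\tilde\xi$ or $\tilde\xi'$ vanish in the same way. This computation also applies in the continuum.

(c) The bulk equation in (a) does not use the brackets of $k^\pm$ with themselves. Moreover $Xk^\pm=\{\operatorname{tr}\gamma k^\pm(\lambda),k^\pm\}$ at $\gamma=\gamma^\pm$. So the proof of (K2) in Theorem 2 applies unchanged. ∎

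**Example.** Part (c) applies to the Toda chain of [1] for all large $N$. Replacing the permutation $P$ by $P-\frac12$ in $r$ changes none of the brackets, so only density needs proof.

Let $S_N$ be the Zariski closure of the $N$-site monodromies at four distinct values of $\nu$. It is irreducible, and $yS_N\subset S_{N+j}$ for every $j$-site tuple $y$. The dimension eventually stabilizes, and then $yS_N=S_{N+j}$. So the left stabilizer of $S_N$ contains all $y^{-1}y'$.

Differentiating with $j=1,2$ shows that its Lie algebra contains
$$\sigma_-,\qquad \sigma_3+\nu\sigma_-,\qquad \nu\sigma_3-\sigma_++\nu^2\sigma_-.$$
The first and third have commutator $\sigma_3+2\nu\sigma_-$. This gives $\sigma_3$ and $\nu\sigma_-$, then $\sigma_+$, and hence all of $\mathfrak{sl}_2[\nu]$. Thus $S_N=SL_2^4$.

## 5. The complex sine-Gordon model

### The bulk

Write the field as $u=\sin\alpha\,e^{i\beta}$, with $(\alpha,\beta)\in Q=(0,\frac\pi2)\times\mathbb R$. The point $u=0$ is restored at the end of the section. Let $W=T^*Q$ with $\{p_\alpha,\alpha\}=\{p_\beta,\beta\}=1$. Put $S=\sin\alpha$ and $C=\cos\alpha$. The bulk energy is
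$$\mathcal E_0=\tfrac12\int_0^L\big(p_\alpha^2+\alpha_x^2+\cot^2\!\alpha\;p_\beta^2+\tan^2\!\alpha\;\beta_x^2+S^2\big)dx.$$

Let $e_a=-\frac i2\sigma_a$, so that $[e_1,e_2]=e_3$ and $\operatorname{tr}e_ae_b=-\frac12\delta_{ab}$. Take $\Sigma=\mathbb R\setminus\{0,\pm1\}$ and $\bar\lambda=1/\lambda$. Put
$$c=\tfrac12(\lambda+\lambda^{-1}),\qquad s=\tfrac12(\lambda-\lambda^{-1}),\qquad n_\pm=Ce_3\pm Se_1.$$
The Lax pair is
$$\ell=\Big(cS-\frac{p_\beta}S\Big)e_1-p_\alpha e_2+\Big(sC+\frac{\beta_x}C\Big)e_3,$$
$$\mathsf M=\mathsf m-\frac{S\beta_x}{C^2}e_1-\alpha_xe_2+\frac{\beta_t}Ce_3,\qquad \mathsf m=\tfrac12(\lambda n_++\lambda^{-1}n_-).$$
With $p_\alpha=\alpha_t$ and $p_\beta=\tan^2\!\alpha\,\beta_t$, the field equations read $\ell_t=\mathsf M_x+[\mathsf M,\ell]$. In the notation of Section 3,
$$A_\alpha=0,\qquad A_\beta=e_3/C,\qquad B^\alpha=-e_2,\qquad B^\beta=-e_1/S.$$

For a matrix $\xi$, put $\xi_a=\operatorname{tr}\xi e_a$ and $\xi^\circ=\sum\xi_ae_a=-\frac12(\xi-\frac12\operatorname{tr}\xi)$.

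**Lemma.** *The matrix $\ell$ is ample, and (R) holds with*
$$R(\lambda,\mu)\xi=a(\lambda,\mu)\,\xi^\circ+\mathcal N\xi,\qquad a(\lambda,\mu)=\frac{\lambda+\mu}{\lambda-\mu},\qquad \mathcal N\xi=-\frac SC\xi_3e_1-\frac CS\xi_1e_3 .$$

This is Maillet's field-dependent structure [8], written in our gauge.

*Proof.* For $D=D^\lambda_\xi$ we have
$$D\alpha=-\xi_2,\qquad D\beta=-\xi_1/S,\qquad Dp_\beta=\partial_x(\xi_3/C),$$
$$Dp_\alpha=-\xi_1(cC+p_\beta C/S^2)+\xi_3(sS-\beta_xS/C^2).$$
Let $c',s'$ be the values of $c,s$ at $\mu$. Substituting $\xi^\circ_x=[\ell(\lambda),\xi^\circ]$ gives
$$D\ell(\mu)-\partial_x(\mathcal N\xi)-[\mathcal N\xi,\ell(\mu)]=(c+c')C(\xi_1e_2-\xi_2e_1)+(s+s')S(\xi_2e_3-\xi_3e_2).$$
Since $a(c-c')=s+s'$ and $a(s-s')=c+c'$, the right side equals
$$a[\ell(\lambda)-\ell(\mu),\xi^\circ]=\partial_x(a\xi^\circ)+[a\xi^\circ,\ell(\mu)].$$
This proves (R).

For ampleness, arrange that $\alpha=\pi/4$ and $\beta$ is constant on a subinterval $J\subset I$. There
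$$\ell=(ce_1+se_3)/\sqrt2+u_1e_1+u_2e_2,$$
with arbitrary real controls $u_1(x),u_2(x)$. Evaluating at $\rho$ distinct spectral values gives a control system on $SU(2)^\rho$.

Its Lie algebra contains the diagonal $\mathfrak{su}(2)$, and hence $c\,\mathfrak{su}(2)$ and $s\,\mathfrak{su}(2)$. Since $c+s=\lambda$ separates the values, it is all of $\mathfrak{su}(2)^\rho$, which is its own derived algebra.

We use the following result of Sussmann and Jurdjevic [17]. If the derived Lie algebra of an analytic control system spans the tangent space, then the set reachable at a fixed positive time has nonempty interior.

An open subset of $SU(2)^\rho$ is Zariski dense in $SL_2^\rho$. Finally, any control can be approximated in $L^1$ by smooth controls that agree with the given ones near $\partial J$. ∎

### The boundary algebra

Let $\mathbb H$ be the real span of $1,e_1,e_2,e_3$. For $d\ge1$, let $\mathcal K_d$ be the real vector space of Laurent polynomials
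$$k(\lambda)=\sum_{|j|\le d}k_j\lambda^j,\qquad k_j\in\mathbb H,\qquad k_{-j}=\operatorname{adj}k_j .$$
Here $\operatorname{adj}$ is the adjugate, so $k(\lambda)k(\bar\lambda)=\det k(\lambda)$. Write $g=k_d=g_0+2\sum g_ae_a$, and set
$$Z_d=\{(k,\alpha,\beta)\in\mathcal K_d\times Q:\ gn_-=n_+g,\ g_0\ne0\}.$$
The equation $gn_-=n_+g$ says that $g_1=0$ and $Cg_2=Sg_0$. So $\alpha$ is a function of $k$ on $Z_d$. Define
$$r^\kappa(\lambda,\mu)=a(\lambda,\mu)\sum_be_b\otimes e_b+\kappa\,(e_3\otimes e_1-e_1\otimes e_3).$$

**Theorem 4.**

**(a)** *Formula (8) with $r^{\cot\alpha}$ in place of $R$, together with*
$$\{\beta,k(\lambda)\}=\frac{[e_1,k(\lambda)]}{\sin\alpha},$$
*defines a Poisson structure $\Lambda$ on $Z_d$. The functions $\det k(\lambda)$ are Casimirs. The leaves through an open dense set have dimension at least $2d$.*

**(b)** *Every symplectic leaf $(Z,\omega)$, with $\pi=(\alpha,\beta)$, satisfies (K1) and (K2) at the left end. No other Poisson structure on $Z_d$ has this property. The data $(Z,-\omega)$ with $k^+(\lambda)=k(\bar\lambda)$ satisfy (K1) and (K2) at the right end.*

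**(c)** *Choose any leaf, of any degree, at each end, and remove the finitely many zeros of $\det k^\pm$ from $\Sigma$. Then all conclusions of Theorems 1 and 2 hold.*

**(d)** *Let $\mathcal V=-\frac12\operatorname{tr}(n_+k_{d-1}g^{-1})$. Every smooth trajectory in $\mathcal P$ that satisfies Hamilton's equations (7) for*
$$\mathcal E=\mathcal E_0+\mathcal V(z^-)-\mathcal V(z^+)$$
*satisfies (4) with the local matrix $\mathsf M$. It therefore conserves every $H_{\lambda,m}$.*

*Proof.* Let $f=\operatorname{tr}\gamma k(\lambda)$ with $\gamma\in\mathbb H$. These functions span $\mathcal K_d^*$, even if finitely many values of $\lambda$ are excluded. Put $\Xi=(\xi,\tilde\xi)=(k\gamma,\gamma k)$ and $\zeta=\xi-\tilde\xi$.

Let $\hat e_a$ be the vector field with $\hat e_ak=[e_a,k]$. Then $\zeta_a=\hat e_af$, and $[\hat e_1,\hat e_2]=-\hat e_3$ cyclically.

**Step 1: brackets with constant $\kappa$.** Define $\{f,k\}_\kappa=(r^\kappa\Xi)\cdot k$, which is (8) for $r^\kappa$. Then
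$$\{\,,\}_\kappa=\{\,,\}_0+\kappa\,\hat e_3\wedge\hat e_1.$$
With $k=k(\lambda)$ and $k'=k(\mu)$,
$$\{f,k'\}_0=-\tfrac12\big[a(\lambda,\mu)(k\gamma k'-k'\gamma k)+a(\lambda,\bar\mu)(\gamma kk'-k'k\gamma)\big].\tag{11}$$

The poles at $\mu=\lambda$ and $\mu=\bar\lambda$ cancel, and $a$ is bounded at $0$ and $\infty$. So (11) is a Laurent polynomial in $\mu$ of degree at most $d$. It has the form $M\cdot k$ with $M$ traceless, so it respects $k(\bar\mu)=\operatorname{adj}k(\mu)$. Hence it lies in $\mathcal K_d$.

The bracket is skew because $r^\kappa$ is skew. It therefore respects linear relations among the $f$ in both arguments, and defines a bivector on $\mathcal K_d$.

Next,
$$[r^\kappa_{12},r^\kappa_{13}]+[r^\kappa_{12},r^\kappa_{23}]+[r^\kappa_{13},r^\kappa_{23}]=(1+\kappa^2)\sum\epsilon_{abc}\,e_a\otimes e_b\otimes e_c.\tag{12}$$
The term $1$ comes from $a_{12}a_{13}-a_{12}a_{23}+a_{13}a_{23}=1$. The mixed terms vanish because $\sum e_b\otimes e_b$ is invariant. The $\kappa^2$ term follows from $[e_3,e_1]=e_2$.

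Take $f_1,f_2,f_3$ at pairwise separated values $\lambda_i$. Let $\hat r_{ij}$ be $r^\kappa$ acting by vector fields on $k(\lambda_i)$ and $k(\lambda_j)$, through $F\mapsto F\cdot k$. Then
$$\{f_1,\{f_2,f_3\}_\kappa\}_\kappa=(\hat r_{12}+\hat r_{13})\hat r_{23}(f_1f_2f_3).$$
The map from families to vector fields reverses commutators. So the cyclic sum is minus the action of (12). Thus the Jacobiator of $\{\,,\}_\kappa$ is
$$-(1+\kappa^2)\,\hat e_1\wedge\hat e_2\wedge\hat e_3.\tag{13}$$

**Step 2: tangency.** On $\mathcal K_d\times Q$, define $Y_f$ by
$$Y_fk=(R\Xi)\cdot k=\{f,k\}_0+[\mathcal N\zeta,k],\qquad Y_f\alpha=-\zeta_2,\qquad Y_f\beta=-\zeta_1/S.\tag{14}$$
As $\mu\to\infty$,
$$(R\Xi)(\mu)=G_++G_+'/\mu+\cdots,\qquad (R\Xi)(\bar\mu)=G_-+G'_-/\mu+\cdots,$$
where
$$G_\pm=\mathcal N\zeta\mp\zeta^\circ=\mp\zeta_2e_2-\Big(\frac{\zeta_1}S\pm\frac{\zeta_3}C\Big)n_\pm,$$
$$G'_+=2(\lambda^{-1}\tilde\xi^\circ-\lambda\xi^\circ),\qquad G'_-=2(\lambda^{-1}\xi^\circ-\lambda\tilde\xi^\circ).$$
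Using $\partial_\alpha n_\pm=\pm[e_2,n_\pm]$, we obtain
$$\begin{gathered}Y_fg=G_+g-gG_-,\qquad Y_fn_\pm=[G_\pm,n_\pm],\\ Y_fk_{d-1}=G_+k_{d-1}-k_{d-1}G_-+G_+'g-gG_-'.\end{gathered}\tag{15}$$
Hence $\Phi=gn_--n_+g$ satisfies $Y_f\Phi=G_+\Phi-\Phi G_-$. So $Y_f$ is tangent to $Z_d$.

Since $\hat e_1g_1=0$, the formulas $vk=[e_1,k]/S$ and $v\beta=0$ define a vector field $v$ on $Z_d$. Compare the bracket in (a) with (14), using $\frac1{SC}-\tan\alpha=\cot\alpha$. This gives
$$\{\beta,\cdot\}=v,\qquad\{f,\cdot\}=Y_f+\frac{\zeta_3}C\,v.\tag{16}$$
So $\Lambda$ is a bivector on $Z_d$. Both $Y_f$ and $v$ preserve $\det k$. Applying (16) to $\alpha$ gives
$$\{f,\alpha\}=-\hat e_2f+\frac{v\alpha}C\,\hat e_3f.\tag{17}$$

**Step 3: the Jacobi identity.** Extend $\kappa=\cot\alpha=g_0/g_2$ off the hyperplane $g_1=0$. We compute in $\mathcal K_d$ at points of this hyperplane, which is legitimate by tangency.

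For three functions of $k$, the variation of $\kappa$ adds $\{\cdot,\kappa\}\wedge\hat e_3\wedge\hat e_1$ to (13). By (17) and $d\kappa=-(1+\kappa^2)d\alpha$, this term is
$$(1+\kappa^2)\,\hat e_2\wedge\hat e_3\wedge\hat e_1.$$
It cancels (13).

For $\beta$ and two functions of $k$, we must show that $v=\hat e_1/S$ preserves $\Lambda_k=\{\,,\}_0+\kappa\,\hat e_3\wedge\hat e_1$. By the Leibniz rule,
$$\mathcal L_v\Lambda_k=S^{-1}\mathcal L_{\hat e_1}\Lambda_k-\{\cdot,S^{-1}\}\wedge\hat e_1 .$$
The bracket $\{\,,\}_0$ is conjugation invariant, and $[\hat e_1,\hat e_3]=\hat e_2$. So the first term equals
$$S^{-2}\big(C\hat e_2-(v\alpha)\hat e_3\big)\wedge\hat e_1.$$
By (17), $\{\cdot,S^{-1}\}\wedge\hat e_1$ is the same expression. Thus $\mathcal L_v\Lambda_k=0$, and $\Lambda$ is Poisson.

**Step 4: the dimension of the leaves.** By (16), every $Y_f$ is tangent to the leaves. By (14), $Y_f$ depends linearly on $f\in\mathcal K_d^*$.

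Suppose $Y_f=0$ at a point with $g_3\neq0$. Then $\zeta_1=\zeta_2=0$ by (14). By (15), $Y_f\operatorname{tr}g=2\sum\zeta_ag_a$, so $\zeta_3=0$ too. Hence $\{f,\cdot\}_0=0$. The dimension of the leaf is therefore at least the rank of $\{\,,\}_0$.

At the complex point $k=\operatorname{diag}(\lambda^d,\lambda^{-d})$, formula (11) gives $\{k_{12},k_{12}\}_0=\{k_{21},k_{21}\}_0=0$ for the off-diagonal entries, and
$$\{k_{12}(\lambda),k_{21}(\mu)\}_0=-\sum_{j=1}^d\big(1-\tfrac12\delta_{jd}\big)(\lambda^j-\lambda^{-j})(\mu^j-\mu^{-j}).$$
So the rank is at least $2d$ on a nonempty Zariski open subset of $\mathcal K_d$. This subset is conjugation invariant. It therefore meets the hyperplane $g_1=0$ and is dense in it. This proves (a).

**Step 5: (K1) and (K2).** Here $\vartheta_\gamma=df-(\zeta_3/C)\,d\beta$. By (16),
$$\Lambda(\vartheta_\gamma,\cdot)=Y_f.\tag{18}$$
On a leaf this says $\omega(\cdot,Y_f)=\vartheta_\gamma$. The rest of (K1), and (K2), are exactly (14).

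Conversely, (K1) and (K2) force (14) and (18). The forms $\vartheta_\gamma$ together with $d\beta$ span $T^*Z_d$. So (18) and skew-symmetry determine $\Lambda$.

For $k^+(\lambda)=k(\bar\lambda)$ we have $(F\cdot k^+)(\lambda)=(F\cdot k)(\bar\lambda)$. By (1), $\Xi^+_\gamma$ at $\lambda$ is minus $\Xi^-_\gamma$ at $\bar\lambda$. Hence $-Y_{\operatorname{tr}\gamma k(\bar\lambda)}$ solves (K1) and (K2) at the right end for the form $-\omega$. This proves (b). Part (c) now follows from the Lemma.

**Step 6: the energy.** We use (15), the relation $g^{-1}n_+g=n_-$, and $\operatorname{tr}n\xi^\circ=-\frac12\operatorname{tr}n\xi$ for traceless $n$. They give
$$Y_f\mathcal V=-\tfrac12\big(\operatorname{tr}n_+G'_+-\operatorname{tr}n_-G'_-\big)=-\langle\Xi,\mathsf m\rangle .$$
The boundary terms of $\delta\mathcal E$ are $\theta$ at the left end and $-\theta$ at the right end, where
$$\theta=d\mathcal V-\alpha_x\,d\alpha-\tan^2\!\alpha\;\beta_x\,d\beta.$$
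So $z_t=\Lambda(\theta,\cdot)$ at both ends. By (18) and (14),
$$f_t-\frac{\zeta_3}C\beta_t=\vartheta_\gamma(z_t)=-\theta(Y_f)=\langle\Xi,\mathsf m\rangle-\alpha_x\zeta_2-\frac{S\beta_x}{C^2}\zeta_1 .$$
Thus $f_t=\langle\Xi,\mathsf M\rangle$, and (1) gives $k_t=\mathsf M\cdot k$. The bulk part of (4) is the field equation. This proves (d). ∎

**The case $d=1$.** Here $k_0=h$ and $g_0=b$ are constant on leaves. Normalize $\det g=1$ and put $w=Cg_3$, so that $w^2=C^2-b^2$. Then
$$\{\alpha,\beta\}=\frac{Cw}{bS},\qquad \mathcal V=-\frac{hw}2,$$
and the boundary conditions are
$$b\,\alpha_t=w\tan\alpha\;\beta_x,\qquad b\tan\alpha\;\beta_t=\tfrac12hSC-w\,\alpha_x .$$
The formal limit $b\to0$ is $u_x=\pm\frac h2u\sqrt{1-|u|^2}$, the condition of [10]. A two-parameter family involving time derivatives was found in [11], and I claim no novelty for the $d=1$ conditions themselves. For $d\ge2$, a generic leaf carries at least $d-1$ further boundary degrees of freedom.

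**The point $u=0$.** Conditions (R), (K1) and (K2) are covariant under gauge transformations depending on $q$. Apply $\exp(-\beta e_3)$ and take $\beta$ modulo $2\pi$. Let $e_1',e_2'$ be the rotated basis vectors, and put $\xi_1'=\operatorname{tr}\xi e_1'$. Then $\ell$ becomes smooth on the whole disc $|u|<1$, and
$$\mathcal N\xi=-\tan\alpha\;\xi_3\,e'_1+\tan\tfrac\alpha2\;\xi'_1\,e_3,\qquad \Lambda=\{\,,\}_0-\tan\tfrac\alpha2\;\hat e_3\wedge\hat e_1' .$$
The space $Z_d$ becomes a dense subset of $\{k\in\mathcal K_d:g_0\ne0\}$, on which $u$ is determined by $\tan\alpha\;e_2'=(g_1e_1+g_2e_2)/g_0$. All these expressions are smooth at $u=0$. So the identities of Theorem 4 extend there by continuity.

## References

1. J. Avan, V. Caudrelier, N. Crampé, *From Hamiltonian to zero curvature formulation for classical integrable boundary conditions*, arXiv:1802.07593.
2. E. K. Sklyanin, *Boundary conditions for integrable equations*, Funct. Anal. Appl. 21 (1987) 164.
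3. J. Avan, A. Doikou, *Integrable boundary conditions and modified Lax equations*, arXiv:0710.1538.
4. J. Avan, A. Doikou, *Boundary Lax pairs from non-ultra local Poisson algebras*, arXiv:0905.4134.
5. G. Schrader, *Integrable systems from the classical reflection equation*, arXiv:1405.5506.
6. T. Gombor, *New boundary monodromy matrices for classical sigma models*, arXiv:1805.03034.
7. D. Murinov, A. Zotov, *Classical r-matrix structure for elliptic Ruijsenaars chain and 1+1 field analogue of Ruijsenaars-Schneider model*, arXiv:2508.12656.
8. J.-M. Maillet, *New integrable canonical structures in two-dimensional models*, Nucl. Phys. B269 (1986) 54.
9. J. Avan, L. Frappat, E. Ragoucy, *Algebraic structure of classical integrability for complex sine-Gordon*, arXiv:1911.06720.
10. P. Bowcock, G. Tzamtzis, *The complex sine-Gordon model on a half line*, arXiv:hep-th/0203139.
11. P. Bowcock, J. M. Umpleby, *Defects and dressed boundaries in complex sine-Gordon theory*, arXiv:0805.3668.
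12. L. Freidel, J.-M. Maillet, *Quadratic algebras and integrable systems*, Phys. Lett. B262 (1991) 278.
13. T. Regge, C. Teitelboim, *Role of surface integrals in the Hamiltonian formulation of general relativity*, Ann. Phys. 88 (1974) 286.
14. A. Alekseev, T. Strobl, *Current algebras and differential geometry*, JHEP 03 (2005) 035.
15. A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. 54 (2002) 3.
16. O. Babelon, C.-M. Viallet, *Hamiltonian structures and Lax equations*, Phys. Lett. B237 (1990) 411.
17. H. J. Sussmann, V. Jurdjevic, *Controllability of nonlinear systems*, J. Differential Equations 12 (1972) 95.
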